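\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\add}{add}
\newcommand{\sEnd}{\underline{\End}}
\newcommand{\sHom}{\underline{\Hom}}

\begin{document}

\title[Stable endomorphism algebras over biserial algebras]
{Stable endomorphism algebras over biserial algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $M$ be a module without self-extensions over an arbitrary biserial
algebra. We prove that its endomorphism algebra, taken modulo projectives
and injectives, is gentle. Modulo projectives alone it can be wild.
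For an arbitrary module $M$ over a special biserial algebra, we prove that
the stable endomorphism algebra is gentle modulo an ideal of dimension at
most $\dim\Ext^1(M,M)$, and that this bound is sharp.
\end{abstract}

\maketitle

\section{Introduction}

We work with finite-dimensional algebras over an algebraically closed field
$k$. An algebra is {\it biserial} if the radical of each indecomposable
projective left or right module is a sum of two uniserial submodules whose
intersection is simple or zero. Such algebras are tame \cite{CB}. The best
understood among them are the special biserial algebras, whose modules are
described by strings and bands. Using this description, Schr\"oer and
Zimmermann \cite[Theorem 1.1]{SZ} proved that if $A$ is special biserial and
$\Ext^1_A(M,M)=0$, then the stable endomorphism algebra $\sEnd_A(M)$ is
gentle. They deduced that gentle algebras are closed under derived
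equivalence.

We remove each of their two hypotheses in turn. For general biserial
algebras their statement turns out to be false, and $\sEnd_A(M)$ can even be
wild. It becomes true once certain injective modules are factored out
together with the projectives. For modules with self-extensions over a
special biserial algebra, the failure to be gentle is bounded by the
dimension of $\Ext^1_A(M,M)$.

\medskip

We fix the terminology. Let $Q$ be a quiver and $I$ an admissible ideal of
$kQ$. Consider the following conditions:
\begin{enumerate}
\item At most two arrows start, and at most two arrows end, at each vertex;
\item Each arrow is the first arrow of at most one path of length two
outside $I$, and the last arrow of at most one such path;
\item $I$ is generated by paths of length two, and (2) also holds for the
paths of length two inside $I$.
\end{enumerate}
An algebra Morita equivalent to $kQ/I$ is {\it special biserial} if (1) and
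(2) hold, and {\it gentle} if all three hold. We allow $Q$ to be
disconnected or empty. For a module $X$, let $[X]$ be the ideal of maps
which factor through $\add X$. Thus $\sEnd_A(M)=\End_A(M)/[A]$.

Our main result is the following.

\begin{Thm}\label{main}
For every biserial algebra $A$ there is an injective module $I_A$, which
can be taken to be zero if $A$ is special biserial, with the following
property. If $\Ext^1_A(M,M)=0$, then
\[
\End_A(M)/[A\oplus I_A\oplus X]
\]
is gentle for every module $X$. In particular, $\End_A(M)$ is gentle modulo
the sums of maps which factor through projective or injective modules.
\end{Thm}

\begin{Cor}\label{selfinj}
If $A$ is a self-injective biserial algebra and $\Ext^1_A(M,M)=0$, then
$\sEnd_A(M)$ is gentle.
\end{Cor}

The module $I_A$ cannot be omitted, see Example 1. Our second theorem makes
no assumption on the module.

\begin{Thm}\label{defect}
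Let $A$ be special biserial, and let $M$ be any $A$-module. Then
$\sEnd_A(M)$ has a nilpotent ideal $\mathcal N$ such that
$\sEnd_A(M)/\mathcal N$ is gentle and
\[
\dim\mathcal N\leq\dim\Ext^1_A(M,M).
\]
Moreover, $\End_A(M)/[A\oplus\tau^{-1}M]$ is gentle, where $\tau$ is the
Auslander-Reiten translation.
\end{Thm}

The bound is optimal for every value of $\dim\Ext^1_A(M,M)$, see Example 2.
Each of the two theorems contains \cite[Theorem 1.1]{SZ}.

\begin{Cor}\label{derived}
Let $A$ be gentle, and let $T$ be any complex in $D^b(A)$. Then
$\End_{D^b(A)}(T)$ is gentle modulo a nilpotent ideal of dimension at most
$\dim\Hom_{D^b(A)}(T,T[1])$.
\end{Cor}

The paper \cite{SZ} builds on Schr\"oer's work on gentle algebras \cite{Sc}.
Duffield \cite{Du} has transferred its result to the repetitive algebras of
folded gentle algebras. For string modules over a gentle algebra, the bound
in Theorem \ref{defect} can be read off from the bases of $\Ext^1$ in
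\cite{BDMTY} and \cite{CPS}, and Corollary \ref{derived} is close to the
description of morphisms by intersections of curves in \cite{OPS}.

The proof of Theorem \ref{main} starts from the presentation of biserial
algebras due to Vila-Freyer and Crawley-Boevey \cite{VC}. The only
classification of modules which it uses is Kronecker's. We construct a
functor $\partial$ which plays the role of the two ends of a string, and
show that the image of $\End_A(M)$ under $\partial$ is, up to a twist, its
own orthogonal complement for a trace form. This forces the image to be
gentle. One part of $\partial$ occurs in the functorial filtrations of
\cite{GP} and \cite{BR}. The duality is an elementary analogue of the
relative Calabi-Yau property of topological Fukaya categories \cite{BD}.
Gentle algebras are treated as glued algebras of triangular matrices in
\cite{BuD}.

Section \ref{basics} recalls the structure of biserial algebras and draws
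some first consequences. Section \ref{proofs} contains the proofs, and
Section \ref{examples} the examples.

Modules are finite-dimensional left modules. Paths and maps are composed
from right to left, and $D=\Hom_k(-,k)$.

\section{Known facts on biserial algebras}\label{basics}

Give each vertex $u$ of a quiver two {\it sides} $(u,1)$ and $(u,-1)$. For
$s=(u,\epsilon)$ put $\epsilon_s=\epsilon$ and $\bar s=(u,-\epsilon)$. A
{\it bisection} lets each arrow $u\to v$ leave a side of $u$ and enter a
side of $v$, so that each side is left by at most one arrow and entered by
at most one arrow. A path $ax$ of length two is {\it bad} if $a$ leaves the
side which $x$ enters. A path is {\it good} if it has no bad subpath. The
following is \cite[Corollary 3]{VC} in this language, see also
\cite[Section 2]{Ku}.

\begin{Thm}[Vila-Freyer, Crawley-Boevey]\label{VC}
A basic biserial algebra has the form $kQ/I$, where $Q$ has a bisection and
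the admissible ideal $I$ contains an element $(a-d_{ax})x$ for each bad path
$ax$, subject to the following conditions:
\begin{enumerate}
\item Either $d_{ax}=0$, or $d_{ax}=\omega b_t\cdots b_1$ with
$\omega\in k^\times$ and $t\geq1$, where $b_t\cdots b_1x$ is a good path and
$b_t\neq a$ ends at the same vertex as $a$;
\item If $d_{ax}=\phi b$ and $d_{by}=\psi a$ with $\phi,\psi\in k^\times$,
then $\phi\psi\neq1$.
\end{enumerate}
\end{Thm}

Our statements are Morita invariant, so we fix $A=kQ/I$ of this form and put
$J=\rad A$. If $A$ is special biserial, we choose the bisection so that all
non-zero paths are good, and take all $d_{ax}=0$.

Choose a permutation $s\mapsto s^+$ of the sides, with inverse
$s\mapsto s^-$, such that an arrow leaving $s$ enters $s^+$. Let $p_s\in A$
be the arrow leaving $s$, or $0$ if there is none. Put $d_s=d_{ax}$ if
$p_s=a$ and $p_{s^-}=x$ are arrows, and $d_s=0$ otherwise. Define
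\[
q_s=p_s-d_s,\qquad y_s=p_{(\bar s)^-},\qquad \hat s=(\overline{s^+})^-.
\]
Thus $y_s$ enters $\bar s$, while $p_s$ and $p_{\hat s}$ enter opposite
sides of one vertex. Write $d_s=p_{\hat s}w_s$, where
$w_s=\omega b_{t-1}\cdots b_1$ or $w_s=0$. Call $s$ {\it short} if $t=1$.
Then $\hat s=\bar s$, and $w_s$ is a non-zero scalar. If $s$ and $\bar s$
are both short, then $w_sw_{\bar s}\neq1$. On the other hand,
\begin{equation}\label{long}
w_s\in y_{\hat s}A\quad\text{and}\quad d_s\in Jp_{\bar s}
\qquad\text{if $s$ is not short.}
\end{equation}
For each side $s$ of a vertex $u$ we have
\begin{equation}\label{basic}
q_sp_{s^-}=0,\qquad Je_u=Aq_s+Aq_{\bar s}=Ap_s+Aq_{\bar s}.
\end{equation}
The last two equalities are checked modulo $J^2$, using Theorem \ref{VC}(2).

For a module $M$ and a side $s$ of $u$ put $M_s=e_uM$. The maps
$p_s,q_s:M_s\to M_{s^+}$ form a Kronecker module. By Kronecker's
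classification, the indecomposable Kronecker modules on which $q_s$ is not
injective are the preinjective ones and those in one tube. Both $p_s$ and
$d_s$ are surjective on them, and they have no non-zero maps to the other
indecomposables. Collecting these summands, we get a decomposition of
Kronecker modules
\[
M_s=L_s\oplus R_s,\qquad M_{s^+}=L'_s\oplus R'_s
\]
with $q_s$ injective on $R_s$. The subspaces $L_s=L_s(M)$ and $L'_s=L'_s(M)$
are functorial in $M$. Let $\pi_s$ and $\pi'_s$ be the projections onto $L_s$
and $L'_s$.

\begin{Lem}\label{kron}
\begin{enumerate}
\item[(a)] $\im p_{s^-}\subseteq\ker q_s\subseteq L_s$, and
$L'_s=p_sL_s\subseteq\soc M$.
\item[(b)] If $s$ is not short, then $d_sy_s=0$.
\item[(c)] The complements can be chosen with $R_s\subseteq R'_{s^-}$ for
all $s$.
\item[(d)] If $s$ and $\bar s$ are short, then $\pi_{\bar s}\pi_s$ and
$\pi'_s\pi'_{\bar s}$ have no eigenvalues other than $0$ and $1$.
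\end{enumerate}
\end{Lem}

\begin{proof}
The space $L'_s=p_sL_s=d_sL_s$ lies in $\im p_s\cap\im p_{\hat s}$, so (a)
follows from \eqref{basic}. For $M=A$ we obtain $Jp_sp_{s^-}=0$ for all $s$,
and with \eqref{long} this gives (b). For (c), replace $R_s$ by
$(1-\pi'_{s^-})R_s$. This changes its elements by elements of the socle,
which lie in $L_s$ and are killed by $p_s$ and $q_s$.

In (d), the pairs $p_s,q_s$ and $p_{\bar s},q_{\bar s}$ span the same
space. So $(\pi_s,\pi'_s)$ and $(\pi_{\bar s},\pi'_{\bar s})$ are idempotent
endomorphisms of one Kronecker module. Each is central modulo the radical of
the endomorphism algebra, since its image and kernel have no common summand.
Their products are therefore idempotent modulo the radical.
\end{proof}

From now on the complements are chosen as in (c). Put
$\kappa_s=-\epsilon_s\epsilon_{s^+}$.

\begin{Lem}\label{sign}
There is an automorphism $\alpha$ of $A$ which fixes the vertices and
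multiplies $p_s$ and $q_s$ by $\kappa_s$.
\end{Lem}

\begin{proof}
Grade $kQ$ by $\{\pm1\}$, giving the arrow which leaves $s$ the degree
$\kappa_s$. A good path from the side $s$ to the side $t$ has degree
$-\epsilon_s\epsilon_t$. Hence the $q_s$ are homogeneous, and it remains to
see that $I$ is homogeneous. For each bad path $ax$, the ideal $I$ contains
the homogeneous element $(a-d_{ax})x$, and by Lemma \ref{kron}(a) it
contains all paths $bax$. Modulo these elements each path is a multiple of a
good path.

So let $0\neq r\in I$ be a combination of good paths from $u$ to $v$, none of
which lies in $I$. Good paths leaving the same side are initial parts of
each other. Thus both sides of $u$ occur, and the shortest paths $r_1,r_2$
in $r$ which leave them satisfy $r_1=zr_2$ in $A$, with $z$ a unit of
$e_vAe_v$. If they entered the same side, one would be a proper final part
of the other, and both would be zero since $J$ is nilpotent. So they enter
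opposite sides $t$ and $\bar t$, and have the same degree. Now
$q_tr_1=0=q_{\bar t}r_2$ gives
$Jr_1=Aq_{\bar t}zr_2\subseteq J^2r_2=J^2r_1$. Hence $Jr_1=Jr_2=0$, and $r$
is a combination of $r_1$ and $r_2$.
\end{proof}

We write $M^\alpha$ for the module $M$ twisted by $\alpha$. Note that
$\alpha^2=1$.

\begin{Lem}\label{bands}
If $A$ is special biserial, then $M^\alpha\cong M$ for all $M$.
\end{Lem}

\begin{proof}
An indecomposable module is projective, a string module or a band module
\cite{BR}, \cite{WW}. In the first two cases, rescaling the arrows does not
change the isomorphism class. In the third it multiplies the parameter by
the product of the $\kappa_s$ over the $n$ letters of the band. Consecutive
letters use opposite sides of their common vertex, so this product is
$(-1)^n(-1)^n=1$.
\end{proof}

We shall also use the Auslander-Reiten formula
$\sHom_A(\tau^{-1}M,N)\cong D\Ext^1_A(N,M)$, see \cite{ARS}, and Voigt's
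lemma that a module without self-extensions has an open orbit in its module
variety, see \cite{G}.

\section{Proof of the main results}\label{proofs}

For a linear map $f$ between two modules which commutes with the idempotents
$e_u$, put $\delta(z)=zf-fz$ for $z\in A$. Then
$\delta(zz')=z\delta(z')+\delta(z)z'$. We begin with two criteria for the
vanishing of $\delta$. The first uses the Kronecker decompositions of the
source, and the second those of the target.

\begin{Lem}\label{source}
Let $f:M\to N$ satisfy $\delta(p_s)R_s=0$ and
$\delta(q_s)(L_s\cap R'_{s^-})=0$ for all $s$. Then $f$ is a homomorphism.
\end{Lem}

\begin{proof}
Let $\Delta$ be the submodule generated by the images of all $\delta(z)$. By
Nakayama's lemma we may replace $N$ by $N/J\Delta$. Then
$\delta(zz')=\delta(z)z'$ for $z\in J$. In particular
$\delta(q_s)p_{s^-}=0$, so $\delta(q_s)$ kills $L'_{s^-}$ and hence all of
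$L_s$. Therefore
\[
\delta(p_s)=\delta(p_s)\pi_s=\delta(d_s)\pi_s=\delta(p_{\hat s})w_s\pi_s.
\]
So $\delta(p_s)=0$ if and only if $\delta(p_{\hat s})=0$, and
$\delta(p_s)=\delta(p_s)\Phi$ with $\Phi=w_{\hat s}\pi_{\hat s}w_s\pi_s$. If
$s$ and $\hat s$ are short, then $1-\Phi$ is invertible by Lemma
\ref{kron}(d), and we are done.

Otherwise we may assume by symmetry that $\hat s$ is not short. Then
$d_{\hat s}w_s\pi_s=0$. Indeed, if $s$ is not short, this follows from
\eqref{long} and Lemma \ref{kron}(b). If $s$ is short, then
$d_{\hat s}\in Jp_s$ kills $L_s$ by Lemma \ref{kron}(a). Consequently
\[
p_s\Phi=d_{\hat s}\pi_{\hat s}w_s\pi_s=\pi'_{\hat s}d_{\hat s}w_s\pi_s=0.
\]
Also $q_{\bar s}\Phi=0$, since $w_{\hat s}\in y_sA$. By \eqref{basic} the
image of $\Phi$ lies in the socle. But $\Phi$ kills the socle, because the
projections fix it and $w_{\hat s}\in J$. Thus $\Phi^2=0$ and
$\delta(p_s)=0$.
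\end{proof}

\begin{Lem}\label{target}
Let $g:N\to M$ be such that $\pi'_s\delta(q_s)+(1-\pi'_s)\delta(p_s)$ has
image in $R_{s^+}$ for all $s$. Then $g$ is a homomorphism.
\end{Lem}

\begin{proof}
If not, replace $N$ by the last $J^iN$ on which $\delta$ is non-zero. Then
$\delta(zz')=z\delta(z')$ for $z'\in J$, and so $q_{s^+}\delta(p_s)=0$. Since
$R_{s^+}\subseteq R'_s$, the hypothesis says that $\pi'_s\delta(q_s)=0$ and
$\im\delta(p_s)\subseteq L'_s\oplus R_{s^+}$. Now $q_{s^+}$ kills $L'_s$ and
is injective on $R_{s^+}$. Hence
$\im\delta(p_s)\subseteq L'_s\subseteq\soc M$. It follows that
$\delta(J^2)=0$ and $\delta(p_s)=\pi'_s\delta(d_s)$. This is zero if $s$ is
not short, and equals $w_s\pi'_s\delta(p_{\bar s})$ if $s$ is short. If both
$s$ and $\bar s$ are short, we get
$\delta(p_s)=w_sw_{\bar s}\pi'_s\pi'_{\bar s}\delta(p_s)$ and use Lemma
\ref{kron}(d). So $\delta=0$, a contradiction.
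\end{proof}

We attach to each side $s$ three functorial subquotients of $M_s$:
\begin{gather*}
T_sM=L'_{s^-}/q_{s^-}L_{s^-},\qquad H_sM=\ker q_s/\im p_{s^-},\\
S_sM=\ker p_s/(\ker p_s\cap L_s).
\end{gather*}
Let $\partial M=\bigoplus_s(T_sM\oplus H_sM\oplus S_sM)$, a vector space
graded by these summands. Note that $\partial M^\alpha=\partial M$. If all
$d_s$ are zero, then $T_s=S_s=0$, and the $H_s$ count the ends of strings.
For graded maps $x:\partial M\to\partial N$ and
$x':\partial N\to\partial M$ put
\[
\langle x,x'\rangle=\sum_s\epsilon_s\,
\tr\big(x'x\,|\,T_sM\oplus H_sM\oplus S_sM\big).
\]
This pairing is non-degenerate.

Put $S_s^*=\ker p_s\cap R_s$, and choose complements
\begin{align*}
L'_{s^-}&=q_{s^-}L_{s^-}\oplus T^*_s,&
\ker q_s\cap R'_{s^-}&=p_{s^-}R_{s^-}\oplus H^*_s,\\
R_s&=S_s^*\oplus C'_s,&
L_s\cap R'_{s^-}&=(\ker q_s\cap R'_{s^-})\oplus C_s.
\end{align*}
Then $T_s^*,H_s^*,S_s^*$ map isomorphically onto $T_sM,H_sM,S_sM$. Define
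\[
\mu_s=q_s\pi_s+p_s(1-\pi_s)=\pi'_sq_s+(1-\pi'_s)p_s:M_s\to M_{s^+}.
\]
We have
\begin{equation}\label{dec}
M_s=\im\mu_{s^-}\oplus T_s^*\oplus H_s^*\oplus S_s^*\oplus C_s\oplus C'_s.
\end{equation}
The map $\mu_s$ kills the first four summands. It maps $C_s$ and $C'_s$
isomorphically onto $q_sL_s$ and $p_sR_s$, respectively.

Let $N$ be a second module. A {\it homotopy} $h$ is a family of linear maps
$h_s:M_{s^+}\to N_s$ with $h_s(R_{s^+})=0$. A {\it boundary datum} $\xi$ is a
family of linear maps $\xi_s:M_s\to N_s$ with
\[
\xi_s(T_s^*)\subseteq L'_{s^-}(N),\qquad q_s\xi_s(H_s^*)=0,\qquad
p_s\xi_s(S_s^*)=0,
\]
which vanish on the other three summands in \eqref{dec}. It induces a graded
map $[\xi]:\partial M\to\partial N$, and every graded map arises in this
way. Define $f_s=f_s(h,\xi):M_s\to N_s$ by
\[
f_s=h_s\mu_s+q_{s^-}h_{s^-}\pi'_{s^-}+p_{s^-}h_{s^-}(1-\pi'_{s^-})+\xi_s.
\]
We call $(h,\xi)$ {\it matched} if $f_s=f_{\bar s}$ for all $s$. In this
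case the $f_s$ define a linear map $f(h,\xi):M\to N$.

\begin{Lem}\label{matched}
\begin{enumerate}
\item[(a)] If $(h,\xi)$ is matched, then $f=f(h,\xi)$ is a homomorphism,
$\partial f=[\xi]$, and $f=\xi_s$ on each $S_s^*$.
\item[(b)] Let $f$ be a homomorphism and $\xi$ a boundary datum such that
$\partial f=[\xi]$ and $f=\xi_s$ on each $S_s^*$. Then $f=f(h,\xi)$ for some
matched pair $(h,\xi)$.
\item[(c)] A boundary datum $\xi$ belongs to a matched pair if and only if
$\langle[\xi],\partial g\rangle=0$ for all $g\in\Hom_A(N,M^\alpha)$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) We evaluate $f(m)$ using $f_s$, and $f(\mu_sm)$ using $f_{s^+}$. For
$m\in R_s$ we get
\[
f(m)=h_sp_sm+\xi_sm,\qquad f(p_sm)=p_sh_sp_sm=p_sf(m).
\]
For $m\in L_s\cap R'_{s^-}$ we get
\[
f(m)=h_sq_sm+p_{s^-}h_{s^-}m+\xi_sm,\qquad f(q_sm)=q_sh_sq_sm=q_sf(m).
\]
By Lemma \ref{source}, $f$ is a homomorphism. These formulas also give the
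assertions on $S_s^*$ and $H_s^*$. For $m\in T_s^*$ the element
$f(m)-\xi_sm=q_{s^-}h_{s^-}m$ lies in
$L'_{s^-}(N)\cap\im q_{s^-}=q_{s^-}L_{s^-}(N)$.

(b) Define $h_{s^-}$ on the summands in \eqref{dec} as follows. Put
$h_{s^-}(\mu_{s^-}m)=f(m)$ for $m\in C_{s^-}\oplus C'_{s^-}$. Since
$\partial f=[\xi]$, we can arrange that $q_{s^-}h_{s^-}=f-\xi_s$ on $T_s^*$
and $p_{s^-}h_{s^-}=f-\xi_s$ on $H_s^*$. Let $h_{s^-}$ vanish on
$S_s^*\oplus C_s\oplus C_s'$. Then $f_s=f$ on the last five summands by
construction, and on $\im\mu_{s^-}$ because $f$ commutes with $q_{s^-}$ and
$p_{s^-}$.

(c) The pair $(h,\xi)$ is matched if and only if
$\sum_s\epsilon_s\tr(gf_s)=0$ for all $g\in\bigoplus_u\Hom_k(e_uN,e_uM)$. We
have
\begin{equation}\label{adjoint}
\sum_s\epsilon_s\tr(gf_s)=\sum_s\epsilon_s\tr(g\xi_s)
-\sum_s\epsilon_{s^+}\tr\big(\Psi_s(g)h_s\big),
\end{equation}
where $\Psi_s(g)=\kappa_s\mu_sg-\pi'_sgq_s-(1-\pi'_s)gp_s$. The last sum
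vanishes for all homotopies if and only if each $\Psi_s(g)$ has image in
$R_{s^+}$. But $\Psi_s(g)$ is the expression in Lemma \ref{target} for the
map $g:N\to M^\alpha$. So this happens exactly for
$g\in\Hom_A(N,M^\alpha)$. By linear duality, a suitable $h$ exists if and
only if $\sum_s\epsilon_s\tr(g\xi_s)=0$ for these $g$. Computing the traces
with \eqref{dec} shows that this sum is $\langle[\xi],\partial g\rangle$.
\end{proof}

\begin{Prop}\label{duality}
Let $M$ and $N$ be $A$-modules.
\begin{enumerate}
\item[(a)] $\partial\Hom_A(M,N)=\big(\partial\Hom_A(N,M^\alpha)\big)^\perp$.
\item[(b)] Every family of linear maps $S_s^*(M)\to\ker p_s\cap L_s(N)$
extends to a homomorphism $f:M\to N$ with $\partial f=0$.
\item[(c)] There is a homomorphism $\theta:M\to\tau^{-1}(M^\alpha)\oplus P$,
with $P$ projective, such that $f:M\to N$ factors through $\theta$ if and
only if $\partial f=0$ and $f(S_s^*)=0$ for all $s$.
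\end{enumerate}
\end{Prop}

\begin{proof}
Part (a) follows from Lemma \ref{matched}. So does (b), since such a family
is a boundary datum with $[\xi]=0$.

For (c), let $Z(N)$ be the space of homotopies $h$ such that $(h,0)$ is
matched. The $\Psi_s$ give a map
\[
\bigoplus_u\Hom_k(e_uN,e_uM)\longrightarrow
\bigoplus_s\Hom_k(N_s,M_{s^+}/R_{s^+})
\]
with kernel $\Hom_A(N,M^\alpha)$. It is natural in $N$, and both sides are
represented by injective modules. So it comes from an injective
copresentation $0\to M^\alpha\to I^0\to I^1$. By \eqref{adjoint}, $Z(N)$ is
the kernel of the dual map. For injective $I'$ we have
$D\Hom_A(N,I')\cong\Hom_A(\nu^{-1}I',N)$, where $\nu$ is the Nakayama
functor. Hence $Z$ is represented by the cokernel of
$\nu^{-1}I^0\to\nu^{-1}I^1$, which is $\tau^{-1}(M^\alpha)\oplus P$ with $P$
projective. By Yoneda's lemma the natural transformation $h\mapsto f(h,0)$
is composition with a homomorphism $\theta$. Lemma \ref{matched}(a),(b)
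describes its image.
\end{proof}

\begin{Lem}\label{parity}
If $M$ is indecomposable and $\partial M\neq0$, then $\dim\partial M\geq2$
and $M^\alpha\cong M$.
\end{Lem}

\begin{proof}
By \eqref{dec}, the number $\dim\partial M=2\dim M-2\sum_s\dim\im\mu_s$ is
even. Since $\End_A(M)$ is local, it acts on a suitable homogeneous basis of
$\partial M$ by triangular matrices with constant diagonal. Some diagonal
matrix $x$ with exactly two non-zero entries is orthogonal to all of them.
Proposition \ref{duality}(a) with $N=M^\alpha$ gives $x=\partial g$ for a
homomorphism $g:M\to M^\alpha$. Then $g^2$ is an endomorphism of $M$ which
is not nilpotent, so $g$ is bijective.
\end{proof}

Let $\mathcal K$ be the ideal of all homomorphisms $f$ with $\partial f=0$.

\begin{Prop}\label{gentle}
For all modules $M$ and $X$, the algebra $\End_A(M)/(\mathcal K+[X])$ is
gentle.
\end{Prop}

\begin{proof}
This algebra is the quotient of $\partial\End_A(M\oplus X)$ by the ideal
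generated by an idempotent. Deleting vertices from a gentle algebra leaves
a gentle algebra. So it suffices to show that $B=\partial\End_A(M)$ is
gentle for every $M$. We may assume that $M$ is a sum of $n$ pairwise
non-isomorphic indecomposables $M_i$ with $\partial M_i\neq0$.

Lemma \ref{parity} provides an isomorphism $M\to M^\alpha$. Let $c$ be its
image under $\partial$. In the algebra $E$ of graded endomorphisms of
$\partial M$, Proposition \ref{duality}(a) gives
\[
B^\perp=\partial\Hom_A(M,M^\alpha)=cB=Bc.
\]
Filter $\partial M$ by the subspaces $(\rad B)^i\partial M$. Let
$\mathfrak p\subseteq E$ be the stabiliser of this filtration, and let
$\mathfrak n\subseteq\mathfrak p$ consist of the maps inducing zero on all
layers. Then $\mathfrak n=\mathfrak p^\perp\subseteq B^\perp=cB$. Since $c$
normalises $B$, it is a unit of $\mathfrak p$. Hence
$\mathfrak n=c^{-1}\mathfrak n\subseteq B$. As $\mathfrak n$ is a nilpotent
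ideal containing $\rad B$, we get $\mathfrak n=\rad B$.

Let $m_1,m_2,\ldots$ be the dimensions of the non-zero graded components of
the layers. Then
\[
2\dim\mathfrak n+\sum m_j^2=\dim E=2\dim B=2\dim\mathfrak n+2n.
\]
On the other hand $\sum m_j=\dim\partial M\geq2n$ by Lemma \ref{parity}. So
all $m_j=1$, and all $\partial M_i$ have dimension $2$.

Thus $\mathfrak p$ is a product of algebras of triangular matrices. Its
diagonal positions are divided into $n$ pairs, and $B$ consists of the
matrices whose diagonal entries agree on each pair. The vertices of the
quiver of $B$ are the pairs, and the arrows are the matrix units next to the
diagonal. At most one arrow starts and at most one ends at each position. A
path of length two is non-zero exactly if its arrows meet at the same
position. The paths of positive length without such a zero subpath give
distinct matrix units, so there are no further relations. Hence $B$ is
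gentle.
\end{proof}

So far we have not used any assumption on self-extensions.

\begin{Lem}\label{rigidsign}
If $\Ext^1_A(M,M)=0$, then $M^\alpha\cong M$.
\end{Lem}

\begin{proof}
We have $(JM)_s=\im p_{s^-}+\im y_s$. So $Y=JM$ satisfies
$Y_s=\ker q_s+\ker q_{\bar s}$ for all $s$, and so does each direct summand
$Y$ of $JM$. If such a summand has $\partial Y=0$, then $Y=JY$, and so
$Y=0$. By Lemma \ref{parity} we get $(JM)^\alpha\cong JM$.

Therefore $M$ and $M^\alpha$ are both extensions of the semisimple module
$M/JM$ by $JM$. These extensions are parametrised by a vector space of
cocycles. By Voigt's lemma the cocycles giving $M$, and those giving
$M^\alpha$, form non-empty open subsets. These subsets meet.
\end{proof}

\begin{Lem}\label{socle}
If $\Ext^1_A(M,M)=0$ and $0\neq m\in S_s^*$, then $q_sm\notin\soc M$.
\end{Lem}

\begin{proof}
Decompose the Kronecker module $(R_s,R'_s)$ into indecomposables, and let
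$(U,U')$ be the sum of those on which $p_s$ is not injective. Then $m\in U$,
the maps $q_s,d_s:U\to U'$ are bijective, and $q_s^{-1}p_s$ is nilpotent on
$U$.

We first show that $m\notin JM$. The space $W=\im y_s$ satisfies
$d_sW\subseteq p_sW$. This is Lemma \ref{kron}(b) if $s$ is not short. If
$s$ is short, then $d_sy_s=w_sd_{\bar s}y_s=w_sp_sw_{\bar s}y_s$, where
$w_{\bar s}$ is a scalar or lies in $y_sA$. Thus $q_sW\subseteq p_sW$. The
projection $\overline W$ of $W$ to $U$ therefore satisfies
$\overline W\subseteq q_s^{-1}p_s\overline W$, and is zero. Since
$(JM)_s\subseteq L_s+W$, it follows that $m\notin JM$.

Now suppose that $q_sm\in\soc M$. Choose a linear form $\lambda$ on $M_s$
which kills $(JM)_s$ and has $\lambda(m)=1$. As $d_sm\neq0$, the element
$p_s$ is an arrow. Put $\eta(p_s)=\lambda(-)\,q_sm$, and let $\eta$ vanish
on all other paths. Since $\eta(p_s)$ kills the radical and maps into the
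socle, $\eta:A\to\End_k(M)$ is a derivation. It is inner by hypothesis, say
$\eta(z)=zg-gz$, and $g$ commutes with the $e_u$.

Let $g_U$ and $g_{U'}$ be the diagonal blocks of $g$ on $U$ and $U'$. From
$\eta(d_s)=0$ we get $d_sg_U=g_{U'}d_s$, so $\tr g_U=\tr g_{U'}$. From
$\eta(q_s)=\eta(p_s)$ we get $g_U-q_s^{-1}g_{U'}q_s=\lambda(-)\,m$, so
$\tr g_U-\tr g_{U'}=1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{selfinj}]
Let $I_A$ be the sum of the indecomposable injectives on which some functor
$S_s$ is non-zero. If $A$ is special biserial, then $p_s=q_s$ for all $s$,
and $I_A=0$. By Proposition \ref{gentle} it is enough to show that every
$f\in\End_A(M)$ with $\partial f=0$ lies in $[A\oplus I_A]$.

Let $j:M\to I'$ be an injective envelope. If $0\neq m\in S_s^*(M)$ had
$j(m)\in L_s(I')$, then $j(q_sm)\in L'_s(I')\subseteq\soc I'$, contrary to
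Lemma \ref{socle}. So all $S_s(j)$ are injective. This remains true if we
discard the summands of $I'$ outside $\add I_A$, and we do so. By
Proposition \ref{duality}(b) some homomorphism $M\to I'$ agrees with
$\pi_sj$ on each $S_s^*(M)$. After subtracting it, $j$ maps each $S_s^*(M)$
injectively into $S_s^*(I')$.

Since $\partial f=0$, we have $f(S_s^*(M))\subseteq\ker p_s\cap L_s(M)$.
Proposition \ref{duality}(b) gives $f':I'\to M$ with $\partial f'=0$ and
$f'j=f$ on each $S_s^*(M)$. By Proposition \ref{duality}(c) and Lemma
\ref{rigidsign}, the map $f-f'j$ factors through $\tau^{-1}M\oplus P$ with
$P$ projective. But $\sHom_A(\tau^{-1}M,M)\cong D\Ext^1_A(M,M)=0$. So
$f-f'j\in[A]$, as required.

The last assertion of the theorem is the case $X=DA$. If $A$ is
self-injective, then $I_A$ is projective, which gives the corollary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{defect}]
All $S_s^*$ are zero, and $M^\alpha\cong M$ by Lemma \ref{bands}. By
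Proposition \ref{duality}(c), an endomorphism of $M$ lies in $\mathcal K$ if
and only if it factors through $\theta:M\to\tau^{-1}M\oplus P$. Proposition
\ref{gentle} with $X=A\oplus\tau^{-1}M$ now gives the last assertion.

Let $\underline{\mathcal K}$ be the image of $\mathcal K$ in
$\Gamma=\sEnd_A(M)$. Composition with $\theta$ maps
$\sHom_A(\tau^{-1}M,M)$ onto $\underline{\mathcal K}$, so
$\dim\underline{\mathcal K}\leq\dim\Ext^1_A(M,M)$. By Proposition
\ref{gentle}, $\Gamma/\underline{\mathcal K}$ is gentle. Put
$\mathcal N=\underline{\mathcal K}\cap\rad\Gamma$. The ideal
$\underline{\mathcal K}/\mathcal N$ of $\Gamma/\mathcal N$ meets the radical
trivially, and is therefore a semisimple direct factor. Hence
$\Gamma/\mathcal N$ is gentle as well.
\end{proof}

\begin{proof}[Proof of Corollary \ref{derived}]
We use the reduction of \cite{SZ}. The repetitive algebra $\hat A$ is special
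biserial, with an infinite quiver \cite{PS}, and $D^b(A)$ embeds as a full
triangulated subcategory in its stable module category \cite{H}. If $M$ is
the image of $T$, then $\End_{D^b(A)}(T)\cong\sEnd_{\hat A}(M)$ and
$\Hom_{D^b(A)}(T,T[1])\cong\Ext^1_{\hat A}(M,M)$. Factor out the vertices of
$\hat A$ outside the support of the projective cover of $M$. This changes
neither that cover nor the self-extensions of $M$. The quotient is
finite-dimensional and special biserial, so Theorem \ref{defect} applies.
\end{proof}

\section{Examples and remarks}\label{examples}

\paragraph{\bf Example 1}
We construct a biserial algebra $A$ and a module $M$ with $\Ext^1_A(M,M)=0$
such that $\sEnd_A(M)$ is wild. Take arrows $x_1,x_2:1\to2$ and $a,b:2\to3$.
Attach at the vertex $3$ two arms, oriented away from it, with
$n_3,n_4\geq1$ arrows and first arrows $c_3,c_4$. Let
$\ell_1,\ldots,\ell_4$ be pairwise independent linear combinations of $a$
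and $b$, and define $A$ by the relations
\[
\ell_1x_1=\ell_2x_2=c_3\ell_3=c_4\ell_4=0.
\]
They force all paths from $1$ into the arms to vanish. Write $P(v)$ and
$I(v)$ for the indecomposable projectives and injectives. The radicals of
$P(1)$, $P(2)$, $P(3)$ are $Ax_1\oplus Ax_2$, $A\ell_3\oplus A\ell_4$ and
$Ac_3\oplus Ac_4$, with uniserial summands. The modules $Y_1=P(1)/Ax_2$ and
$Y_2=P(1)/Ax_1$ are uniserial of length three, and $I(3)=Y_1+Y_2$ with
$Y_1\cap Y_2=\soc I(3)$. The module $I(2)$ has length three, and the other
indecomposable projectives and injectives are uniserial. So $A$ is biserial.
For a vertex $v\neq3$ on the arm of $c_i$, the module $I(v)$ is generated by
an element at the vertex $2$ which is killed by $\ell_i$.

Let $M$ be the sum of $Y_1$, $Y_2$, $I(3)$ and these modules $I(v)$. Put
$C=I(3)/Y_1\cong Y_2/\soc Y_2$. For each indecomposable summand $Y$ of $M$
we have $\dim\Hom_A(Y,I(3))=1$ and an exact sequence
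\[
0\to\Hom(Y,Y_1)\to\Hom(Y,I(3))\to\Hom(Y,C)\to\Ext^1(Y,Y_1)\to0.
\]
Since $x_2$ kills the generator of $Y_1$, we have $\Hom(Y_1,C)=0$. For
$Y\neq Y_1$ the middle map is non-zero, as the $\ell_i$ are pairwise
independent. Its target has dimension at most one. For $Y=I(3)$ it is
$\End(C)$, and otherwise it embeds in $\Hom(Y,I(2))=D(e_2Y)$. Thus
$\Ext^1(Y,Y_1)=0$ for all $Y$, and $\Hom(Y,Y_1)=0$ for $Y\neq Y_1$. The same
holds for $Y_2$, and the other summands are injective. So
$\Ext^1_A(M,M)=0$.

The maps between the injective summands are given by the paths in the two
arms, and $Y_1,Y_2$ have no non-zero maps to the $I(v)$ with $v\neq 3$ on
these arms. Finally $\Hom_A(M,A)=0$, because $x_1,x_2$ act injectively on
$e_1A$, and $\ell_3,\ell_4$ act injectively on $e_2A$. Hence
$\sEnd_A(M)=\End_A(M)$ is the path algebra of a star with four arms, of
lengths $1,1,n_3,n_4$. It is never biserial. It has type
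$\tilde{\mathbb D}_4$ if $n_3=n_4=1$, and is wild otherwise.

\vspace{0.4cm}

\paragraph{\bf Example 2}
Let $A$ be the Kronecker algebra, and let $X_i$ be the indecomposable
preprojective module of dimension $2i+1$. For $n\geq0$ put
$M=X_2\oplus X_{n+3}$. Then $\dim\Ext^1_A(M,M)=n$, and $\sEnd_A(M)$ is the
path algebra of the quiver with two vertices and $n+2$ parallel arrows.
Every ideal with gentle quotient has dimension at least $n$. So the bound in
Theorem \ref{defect} is attained.

\vspace{0.4cm}

\paragraph{\bf Remark}
We have not proved the common generalisation of the two theorems, namely
that the bound of Theorem \ref{defect} holds for $\End_A(M)/[A\oplus DA]$
when $A$ is any biserial algebra and $M$ is any module. Propositions
\ref{duality} and \ref{gentle} hold in this generality. What is missing is a
replacement for Lemmas \ref{rigidsign} and \ref{socle}.

\end{document}
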